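# A short proof that reducibility is uniform for Siegel modular forms of genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieulefait proved that if one Galois representation attached to a semistable Siegel eigenform of genus two and weight $k>3$ is reducible, at an odd prime not dividing the level, then all of them are reducible and the form is of Saito–Kurokawa type or endoscopic. We give a short proof in which a single identity between characters carries reducibility from one prime to another. Besides Serre's conjecture, which the original proof also quotes, the only modularity results used are two classical lifting theorems, applied in the Fontaine–Laffaille range.

## 1. Introduction

Let $f$ be a cuspidal Siegel Hecke eigenform of genus two, weight $k>3$ and level $N$, with multiplicity one. Put $w=2k-3$. As in [D1], its Hecke polynomials at the primes $p\nmid N$ are
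$$P_p(X)=X^4-a_pX^3+(a_p^2-a_{p^2}-p^{2k-4})X^2-p^wa_pX+p^{2w}.$$
Let $E$ be the field of Hecke eigenvalues, and let $\rho_{f,\lambda}:G_{\mathbb Q}\to \mathrm{GSp}_4(\overline E_\lambda)$ be the associated representations. We call $\rho_{f,\lambda}$ *semistable* if inertia acts unipotently at every prime $p\mid N$ not lying below $\lambda$.

**Theorem.** *Suppose that $\rho_{f,\lambda_0}$ is reducible for some $\lambda_0$ above an odd prime $\ell_0\nmid N$. If $\ell_0=3$, suppose also that $\rho_{f,\lambda_0}$ is semistable. Then $\rho_{f,\lambda}$ is reducible for every $\lambda$.*

*Moreover, either $f$ is of Saito–Kurokawa type, or $f$ is endoscopic: there are elliptic newforms $h$ and $g$, of weights $2k-2$ and $2$ and with trivial character, such that for almost all $p$*
$$P_p(X)=\bigl(X^2-a_p(h)X+p^w\bigr)\bigl(X^2-p^{k-2}a_p(g)X+p^w\bigr).\tag{1}$$

This contains Dieulefait's theorem [D1, Theorem 1.1], which assumes semistability for every $\ell_0$.

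### Previous proofs

Outside the Saito–Kurokawa case, a reducible $\rho_{f,\lambda_0}$ is a sum $S\oplus T$ of two planes, with Hodge–Tate weights $\{0,w\}$ and $\{k-2,k-1\}$. The plane $T$ is a twist of a representation with weights $\{0,1\}$, so classical methods apply to it. The difficulty lies in $S$, because $w$ can be arbitrarily large compared with $\ell_0$. I know of three approaches.

1. **Images of Galois.** Dieulefait [D1] places one plane in a compatible system, using potential modularity and Brauer induction. He determines the residual images of both systems for almost all $\lambda$, compares the fields they cut out, and lifts the comparison to characteristic zero using Taylor's list of Zariski closures. Serre's conjecture finishes the proof. Skinner and Urban [SU, §3] treat the non-semistable case.

2. **$L$-functions.** Ramakrishnan [Ra, Theorem B] uses potential modularity and automorphic $L$-functions on $\mathrm{GL}_4$. Together with the transfer from $\mathrm{GSp}_4$ to $\mathrm{GL}_4$, this gives the theorem for sufficiently large $\ell_0$. See also [D2].

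3. **The Fontaine–Mazur conjecture.** The odd regular two-dimensional case over $\mathbb Q$ is now known at all odd primes. This is the work of many authors, including Kisin [K2] and Pan [P], and was completed at the prime $3$ by Zhang [Z]. Weiss [Ws, Theorem 3.1] used Pan's theorem to cover all $\ell_0\ge5$, even those dividing $N$.

The third approach is the most general and the shortest to write down, since one simply quotes the modularity of $S$ and $T$. But the difficulty is then inside the quotation. Its proof needs Serre's conjecture and the methods of Taylor–Wiles and Skinner–Wiles, and in addition the $p$-adic local Langlands correspondence and completed cohomology.

### What is new

The contribution is the proof. We apply no modularity theorem to $S$ at $\ell_0$. Instead we observe that $V=S\oplus T$, with $\det S=\det T$, implies
$$(V\otimes T)\oplus\det T\;\cong\;\mathrm{Sym}^2T\oplus\Lambda^2V.\tag{2}$$
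Since $S$ does not occur in (2), this relation holds at every prime once $T$ is modular. For $k>3$ it forces $V$ to be reducible (Lemma 1). We can therefore move to one large prime, where both planes are in the Fontaine–Laffaille range.

Lemma 1, which I have not found in the literature, replaces all the analysis of images in [D1, §§2–3]. It also makes the $L$-functions of the second approach and the arbitrary-weight theorems of the third unnecessary. The modularity results that remain, (M1)–(M3) below, are deep. However, (M1) is already an input to the first and third approaches, and (M2) and (M3) are classical special cases of what the third approach quotes. None of them concerns four-dimensional representations, and they do not apply to $S$ at $\ell_0$ in general.

The idea of starting from $T$ is Dieulefait's [D1, §4; D2]. Exterior squares are a familiar tool in this subject, for instance in [Ra]. Lemmas 2 and 3 are standard in substance (compare [D1], [DM], [R2]), and we prove them in full.

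## 2. Conventions and quoted results

Representations are continuous and unramified almost everywhere. We write $\mathrm{Frob}_p$ for an arithmetic Frobenius and $I_p$ for an inertia group. The $\ell$-adic cyclotomic character is $\chi$, with Hodge–Tate weight $1$. The *weights* of a Galois representation are its Hodge–Tate weights at $\ell$.

We write $\bar r$ for the semisimplified reduction of $r$, over $\overline{\mathbb F}_\ell$. Let $\omega=\bar\chi$, and let $\omega_2:I_\ell\to\mathbb F_{\ell^2}^\times$ be a fundamental character of level two, so that $\omega_2^{\ell+1}=\omega|_{I_\ell}$.

We use two general facts in characteristic zero. Tensor products of semisimple representations are semisimple (Chevalley). Semisimple representations with the same trace at almost all $\mathrm{Frob}_p$ are isomorphic (Chebotarev and Brauer–Nesbitt).

### Siegel forms

An embedding $\iota:\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$ determines a prime $\lambda$ of $E$. Let $V_\iota$ be $\rho_{f,\lambda}$, viewed over $\overline{\mathbb Q}_\ell$. The following standard properties are also the starting point of [D1]. See [T], [Wr], [U] and the summary in [Ws, Theorem 3.1].

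**(G1)** $V_\iota$ is semisimple and carries a nondegenerate alternating form with multiplier $\chi^w$. It is unramified at $p\nmid N\ell$, and there $\mathrm{Frob}_p$ has characteristic polynomial $\iota P_p$.

**(G2)** If $\ell\nmid N$, then $V_\iota$ is crystalline at $\ell$, with weights $\{0,k-2,k-1,w\}$.

**(G3)** If $f$ is of Saito–Kurokawa type, every $V_\iota$ is reducible. Otherwise, the roots of $P_p$ have complex absolute value $p^{w/2}$ for all $p\nmid N$.

### Two-dimensional representations

A cuspidal newform $g$ of weight $m+1\ge2$ and character $\varepsilon$ has irreducible representations $r_{g,\iota}$. For almost all $p$, the characteristic polynomial of $\mathrm{Frob}_p$ is the image under $\iota$ of $X^2-a_p(g)X+\varepsilon(p)p^m$. If $\ell$ does not divide the level, $r_{g,\iota}$ is crystalline with weights $\{0,m\}$.

A representation with weights $\{0,m\}$ is *modular* if it is isomorphic to some $r_{g,\iota}$. Galois conjugates of newforms are newforms, so $\iota$ may be prescribed.

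Now let $\ell$ be odd, and let $K_\ell$ be the quadratic subfield of $\mathbb Q(\zeta_\ell)$. Let $r:G_{\mathbb Q}\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ be irreducible and odd.

**(FL)** (Fontaine–Laffaille [FL]; see also [B, §5].) If $r$ is crystalline at $\ell$ with weights $\{0,m\}$, where $1\le m\le\ell-2$, then one of the following holds:

- *Ordinary case:* $r|_{I_\ell}\cong\begin{pmatrix}\chi^m&*\\0&1\end{pmatrix}$.
- *Supersingular case:* $\bar r|_{G_{\mathbb Q_\ell}}$ is irreducible, and $\bar r|_{I_\ell}\cong\omega_2^m\oplus\omega_2^{\ell m}$.

**(M1)** (Serre's conjecture: Khare–Wintenberger [KW], Kisin [K1].) If $\bar r$ is irreducible, it arises from a newform.

**(M2)** (Diamond–Flach–Guo [DFG, Theorem 0.3], extending Wiles and Taylor–Wiles.) Suppose that $r$ is crystalline at $\ell$ with weights $\{0,m\}$, where $1\le m\le\ell-2$. If $\bar r$ arises from a newform and $\bar r|_{G_{K_\ell}}$ is irreducible, then $r$ is modular.

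**(M3)** (Skinner–Wiles [SW, Introduction].) Suppose that $\bar r\cong1\oplus\psi$ with $\psi|_{G_{\mathbb Q_\ell}}\ne1$, and that $r|_{I_\ell}\cong\begin{pmatrix}*&*\\0&1\end{pmatrix}$. If $\det r$ is $\chi^m$ times a character of finite order, with $m\ge1$, then $r$ is modular.

## 3. Three lemmas

The first lemma is the key step.

**Lemma 1.** *Let $V$ and $T$ be semisimple representations of $G_{\mathbb Q}$ over $\overline{\mathbb Q}_\ell$, of dimensions $4$ and $2$, with $\det V=(\det T)^2$. Suppose that, for almost all $p$, the characteristic polynomial of $\mathrm{Frob}_p$ on $T$ divides that on $V$. Then there is a nonzero equivariant map*
$$\phi:\mathrm{Sym}^2T\otimes T^\vee\longrightarrow V.$$
*Suppose further that $V$ and $T$ are Hodge–Tate, that $0$ is a weight of $V$, and that $T$ has weights $\{k-2,k-1\}$ with $k>3$. Then $V$ is reducible.*

*Proof.* For almost all $p$, the characteristic polynomials of $\mathrm{Frob}_p$ on $T$ and $V$ have the form
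$$X^2-xX+d\qquad\text{and}\qquad(X^2-xX+d)(X^2-yX+d).$$
The traces on $V$, $\Lambda^2V$ and $\mathrm{Sym}^2T$ are then $x+y$, $xy+2d$ and $x^2-d$. The identity
$$(x+y)x+d=(x^2-d)+(xy+2d)$$
says that the two sides of (2) have the same trace at $\mathrm{Frob}_p$. Both sides are semisimple, so (2) holds.

Thus $\mathrm{Sym}^2T$ embeds in $(V\otimes T)\oplus\det T$. It has dimension three, so its projection to $V\otimes T$ is nonzero. This gives $\phi$, because
$$\mathrm{Hom}_{G_{\mathbb Q}}(\mathrm{Sym}^2T,\,V\otimes T)=\mathrm{Hom}_{G_{\mathbb Q}}(\mathrm{Sym}^2T\otimes T^\vee,\,V).$$

Under the further hypotheses, every weight of $\mathrm{Sym}^2T\otimes T^\vee$ is at least
$$2(k-2)-(k-1)=k-3>0.$$
Since $0$ is a weight of $V$, the map $\phi$ is not surjective. Its image is a nonzero proper subrepresentation. ∎

**Lemma 2.** *Suppose that $f$ is not of Saito–Kurokawa type, that $\ell\nmid N$, and that $V_\iota$ is reducible. Then $V_\iota=S\oplus T$, where $S$ and $T$ are irreducible, two-dimensional and crystalline at $\ell$, with determinant $\chi^w$. Their weights are $\{0,w\}$ and $\{k-2,k-1\}$ respectively.*

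*Proof.* Let $U$ be any nonzero proper subrepresentation. It is crystalline by (G2). Let $n$ be its dimension and $s$ the sum of its weights.

The character $\chi^{-s}\det U$ is crystalline of weight $0$, so it is unramified at $\ell$. By class field theory it has finite order. Evaluating at a Frobenius element and using (G3) gives $s=nw/2$. Since $w$ is odd, $n=2$ and $s=w$.

Thus every nonzero proper subrepresentation has dimension two, and so is irreducible. Its weights have the form $\{a,w-a\}$.

If $U\cap U^\perp\ne0$, then $U=U^\perp$, and the alternating form gives $V_\iota/U\cong U^\vee\otimes\chi^w$. This quotient again has weights $\{a,w-a\}$, which is impossible because the four weights of $V_\iota$ are distinct.

Hence $V_\iota=U\oplus U^\perp$. Each summand is a plane carrying a nondegenerate alternating form with multiplier $\chi^w$, so each has determinant $\chi^w$. The assertion about weights follows from (G2). ∎

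**Lemma 3.** *Let $m\ge1$ be odd. Let $r:G_{\mathbb Q}\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ be irreducible, with determinant $\chi^m$, and crystalline at $\ell$ with weights $\{0,m\}$. Assume one of the following:*

*(a) $\ell>2m+1$;*

*(b) $\ell=3$, $m=1$, and $r(I_p)$ is unipotent for every $p\ne3$.*

*Then $r$ arises from a newform of weight $m+1$ and trivial character.*

*Proof.* In both cases $\ell$ is odd, $r$ is odd and $m\le\ell-2$, so (FL) applies. It suffices to show that $r$ is modular, since $\det r$ then determines the weight and character of the newform.

*Suppose that $\bar r$ is reducible.* Then we are in the ordinary case of (FL). So $\bar r=\psi_1\oplus\psi_2$, with $\psi_1$ unramified at $\ell$ and $\psi_2|_{I_\ell}=\omega^m\ne1$. The twist of $r$ by the Teichmüller lift of $\psi_1^{-1}$ satisfies the hypotheses of (M3). Hence $r$ is modular.

*Suppose that $\bar r$ is irreducible.* By (M1) and (M2), it is enough to show that $\bar r|_{G_{K_\ell}}$ is irreducible. Assume that it is not. Then $\bar r$ is induced from a character $\theta:G_{K_\ell}\to\overline{\mathbb F}_\ell^\times$, and its trace vanishes outside $G_{K_\ell}$.

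Choose $\gamma\in I_\ell$ such that $\omega_2(\gamma)$ generates $\mathbb F_{\ell^2}^\times$. Then $\omega(\gamma)$ generates $\mathbb F_\ell^\times$, so $\gamma\notin G_{K_\ell}$. The eigenvalues of $\bar r(\gamma)$ therefore have ratio $-1$. By (FL) this ratio is $\xi^m$, where either $\xi=\omega(\gamma)$ has order $\ell-1$, or $\xi=\omega_2(\gamma)^{\ell-1}$ has order $\ell+1$. So $\ell-1$ or $\ell+1$ divides $2m$. This is impossible in case (a).

In case (b), $K_3=\mathbb Q(\sqrt{-3})$, and the image of $\bar r=\mathrm{Ind}\,\theta$ has order prime to $3$. For $p\ne3$ the unipotent group $\bar r(I_p)$ is a $3$-group, so it is trivial. Thus $\theta$ is unramified outside $\mathfrak p=(\sqrt{-3})$ and at most tamely ramified at $\mathfrak p$. It therefore factors through the ray class group modulo $\mathfrak p$. That group is trivial, because $K_3$ has class number one and $-1$ generates $(\mathcal O_{K_3}/\mathfrak p)^\times$. So $\theta=1$, which contradicts the irreducibility of $\bar r$. ∎

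## 4. Proof of the theorem

By (G3) we may assume that $f$ is not of Saito–Kurokawa type. Choose an embedding $\iota_0$ inducing $\lambda_0$.

**Step 1: one plane is modular at $\ell_0$.** Write $V_{\iota_0}=S_0\oplus T_0$ as in Lemma 2. The representation $T_0\otimes\chi^{2-k}$ has weights $\{0,1\}$ and determinant $\chi$. Lemma 3 applies to it with $m=1$: use (a) if $\ell_0\ge5$, and (b) if $\ell_0=3$. We obtain a newform $g_0$ of weight $2$ and trivial character with $T_0\cong r_{g_0,\iota_0}\otimes\chi^{k-2}$. Hence, for almost all $p$,
$$X^2-p^{k-2}a_p(g_0)X+p^w\quad\text{divides}\quad P_p(X)\quad\text{in }\overline{\mathbb Q}[X].\tag{3}$$

**Step 2: change the prime.** Choose a prime $\ell>2w+1$ dividing neither $N$ nor the level of $g_0$, and an embedding $\iota:\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$. The representation $T=r_{g_0,\iota}\otimes\chi^{k-2}$ has determinant $\chi^w$ and weights $\{k-2,k-1\}$. By (G1), (G2) and (3), the pair $(V_\iota,T)$ satisfies all the hypotheses of Lemma 1. So $V_\iota$ is reducible.

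**Step 3: both planes are modular at $\ell$.** Write $V_\iota=S_1\oplus T_1$ as in Lemma 2. Since $\ell>2w+1$, Lemma 3(a) applies to $S_1$ with $m=w$, and to $T_1\otimes\chi^{2-k}$ with $m=1$. It gives newforms $h$ and $g$ with trivial character, of weights $w+1=2k-2$ and $2$. Comparing characteristic polynomials gives (1), so $f$ is endoscopic.

Finally, (1) is an identity in $\overline{\mathbb Q}[X]$. By Chebotarev and Brauer–Nesbitt it implies
$$V_{\iota'}\cong r_{h,\iota'}\oplus\bigl(r_{g,\iota'}\otimes\chi^{k-2}\bigr)$$
for every prime $\ell'$, including those dividing $2N$, and every $\iota':\overline{\mathbb Q}\to\overline{\mathbb Q}_{\ell'}$. So every $\rho_{f,\lambda}$ is reducible. ∎

**Remark.** The divisibility in Lemma 1 makes $T$ a *weak direct summand* of $V$ in the language of Böckle and Hui [BH], who study the abelian case. Divisibility alone does not imply reducibility. If $T$ has eigenvalues $\alpha,\beta$, then $V=\mathrm{Sym}^3T\otimes(\det T)^{-1}$ has eigenvalues $\alpha^2/\beta,\ \alpha,\ \beta,\ \beta^2/\alpha$, and it is usually irreducible. This is the only irreducible possibility, by the first part of Lemma 1 and the decomposition
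$$\mathrm{Sym}^2T\otimes T^\vee\cong T\oplus\bigl(\mathrm{Sym}^3T\otimes(\det T)^{-1}\bigr).$$
Its weights are $\{k-3,k-2,k-1,k\}$, which agree with (G2) exactly when $k=3$. This explains the role of the hypothesis $k>3$ in the proof.
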